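\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}

\theoremstyle{plain}
\newtheorem{thmy}{Theorem}
\renewcommand{\thethmy}{\Alph{thmy}}
\newtheorem{cormy}[thmy]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
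\title[Spectral bundles]{Spectral bundles on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a line bundle $L$ of constant curvature on an Abelian variety or on
$\PP^n$, Chang, Cheng and Tsai identified the $q$-th eigenspace of the
Dolbeault Laplacian with $H^0(L\otimes\odot^qT)$. They deduced that the
spectral bundles over the dual Abelian variety are holomorphic, and computed
their curvature. We extend these results to Hermitian holomorphic vector
bundles on any compact K\"ahler manifold, assuming only pointwise inequalities
on the curvature. For the $k$-th power of a polarization they hold for all
$q\le\sqrt{2k/\sigma}-C$, where $\sigma$ is the oscillation of the holomorphic
sectional curvature, and at this threshold the spectral gap drops to $o(k)$.
On $\PP^n$ we compare every eigenvalue with its Fubini--Study value under a
one-sided bound on the bisectional curvature, with rigidity. Finally, we
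determine when the conversion into holomorphic sections needs no correction
term, and we carry it out at all levels on Grassmannians.
\end{abstract}

\maketitle

\section{\textbf{Introduction and Statement of the results}}

Let $E$ be a Hermitian holomorphic vector bundle on a compact connected
K\"ahler manifold $(M,\omega)$ of dimension $n$, and let
$\Delta_0=\dbar^*\dbar$ act on its sections. Chang, Cheng and Tsai \cite{CCT}
consider a positive line bundle of constant curvature on an Abelian variety or
on $\PP^n$. They prove that an annihilation operator $A_q$ maps the $q$-th
eigenspace isomorphically onto $H^0(M,(\odot^qT)\otimes E)$, where $T$ is the
holomorphic tangent bundle \cite[Theorems A and C]{CCT}. For Abelian varieties
this leads to their main result \cite[Theorem 1.1]{CCT}: the eigenspaces form
holomorphic bundles over $\mathrm{Pic}^0(M)$, with explicit curvature. On
Grassmannians they treat the two lowest eigenvalues.

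Their proofs use commutation identities which depend on the special form of the
curvature tensor. We replace these identities by inequalities valid on every
K\"ahler manifold. Each eigenvalue then spreads into a band, and the conversion
into holomorphic sections survives (Theorem \ref{TA}). So do the holomorphic
spectral bundles (Theorem \ref{Tmain}). Theorem \ref{TB} finds the sharp range
of $q$ on a polarized manifold, and Theorems \ref{TC} and \ref{TD} return to
$\PP^n$ and to symmetric spaces.

We write $\Gamma(\cdot)$ for smooth sections and put $F_q=(\odot^qT)\otimes E$.
For a Hermitian holomorphic bundle $F$, the metric identifies $\Lambda^{0,1}$
with $T$ and turns $\dbar$ into an operator $D:\Gamma(F)\to\Gamma(T\otimes F)$.
The annihilation operator of \cite{CCT} is
$A_q=(-1)^qD^q:\Gamma(E)\to\Gamma(F_q)$. Put
\[
\cN_q=\ker A_{q+1},\qquad d_q=\sum_{j=0}^q h^0(M,F_j).
\]
Thus $s\in\cN_q$ means that $A_qs$ is holomorphic. Such sections are called
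\emph{nearly holomorphic} of degree at most $q$ \cite{Sh,EP,Sc}. Let
$\lambda_1\le\lambda_2\le\cdots$ be all the eigenvalues of $\Delta_0$, repeated
according to multiplicity.

Let $\cK_q$ be the Nakano curvature operator of $F_{q-1}\otimes\det T$, viewed
as an endomorphism of $T\otimes F_{q-1}$ (see \eqref{K}). Let
$\cS:T\otimes F_{q-1}\to F_q$ be the symmetrization. Our curvature condition is
that, for constants $0<a_q\le b_q$ and at every point,
\begin{equation}\tag{C$_q$}
\langle\cK_qv,v\rangle\ge a_q|\cS v|^2\quad(v\in T\otimes F_{q-1}),\qquad
\langle\cK_qt,t\rangle\le b_q|t|^2\quad(t\in F_q).
\end{equation}
Such constants exist whenever $F_{q-1}\otimes\det T$ is Nakano positive. Set
\[
\alpha_q=a_1+\dots+a_q,\qquad \beta_q=b_1+\dots+b_q,\qquad\alpha_0=\beta_0=0 .
\]
We call the level $q\ge1$ \emph{separated} if (C$_1$), \dots, (C$_{q+1}$) hold
with $\beta_{q-1}<\alpha_q$ and $\beta_q<\alpha_{q+1}$. In that case
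$\cE_q=\cE_q(E)$ denotes the span of the eigensections with eigenvalue in
$[\alpha_q,\beta_q]$, and $\cE_{\le q}$ the span of those with eigenvalue at
most $\beta_q$.

\begin{thmy}\label{TA}
Let $q\ge1$ and assume {\rm(C$_1$), \dots, (C$_q$)}.

$i)$ $A_q$ induces an isomorphism $\cN_q/\cN_{q-1}\to H^0(M,F_q)$, and in the
$L^2$-norm
\begin{align}
\|\dbar s\|^2&\ge\alpha_q\dist(s,\cN_{q-1})^2&&\text{for all }s\in\Gamma(E),
\label{lower}\\
\|\dbar s\|^2&\le\beta_q\|s\|^2&&\text{for all }s\in\cN_q.\label{upper}
\end{align}

$ii)$ $\lambda_j\ge\alpha_q$ for $j>d_{q-1}$, and $\lambda_j\le\beta_q$ for
$j\le d_q$.

$iii)$ Suppose that the level $q$ is separated. For each $s\in\cE_q$ there is a
unique smooth $s'\perp\cE_{\le q}$ such that $A_q(s+s')$ is holomorphic. The map
\[
\widetilde A_q:\cE_q\longrightarrow H^0(M,F_q),\qquad s\longmapsto A_q(s+s'),
\]
is a linear isomorphism, and
$\|s'\|^2\le\dfrac{\beta_q-\alpha_q}{\alpha_{q+1}-\beta_q}\,\|s\|^2$.
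\end{thmy}

Suppose that $M$ has constant holomorphic sectional curvature $2\kappa$ and that
$E$ is a line bundle with $\ii\Theta^E=B\omega$, $B>0$. By \eqref{model} we may
take $a_q=b_q=B+\kappa(n+2q-1)$ as long as this number is positive. Then
$\alpha_q=\beta_q=q(B+\kappa(n+q))$ and $s'=0$, so both inequalities in $i)$ are
sharp. The cases $\kappa=0$ and $\kappa=1$ are the isomorphisms of
\cite[Theorems A and C]{CCT}, and $\kappa=-1$ covers compact ball quotients.
For an example with variable curvature, take a flat Abelian variety and any
metric on a line bundle with $0<B_-\omega\le\ii\Theta^E\le B_+\omega$. The
$q$-th band lies in $[qB_-,qB_+]$, and it is separated if $qB_+<(q+1)B_-$.

Now let $\hat M=\mathrm{Pic}^0(M)$, and let $\pi_1,\pi_2$ be the projections of
$M\times\hat M$. Let $P$ be the Poincar\'e bundle with its standard metric,
which is flat on each $M\times\{\eta\}$ and trivial along one slice
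$\{x_0\}\times\hat M$. Twisting $E$ by $P_\eta$ does not change (C$_q$). A
separated level therefore defines a \emph{spectral bundle}
\[
\mathbb E_q=\bigcup_{\eta\in\hat M}\cE_q(E\otimes P_\eta)\longrightarrow\hat M .
\]
We identify the holomorphic tangent spaces of $\hat M$ with the space $\cH$ of
harmonic $(0,1)$-forms on $M$.

\begin{theorem}\label{Tmain}
Suppose that the level $q$ is separated. Then $(\pi_2)_*(P\otimes\pi_1^*F_q)$ is
a holomorphic vector bundle, and $\widetilde A_q$ is a smooth isomorphism from
$\mathbb E_q$ onto it. This gives $\mathbb E_q$ a natural holomorphic structure.
The full curvature of the metric $h_q(s,s)=\|\widetilde A_qs\|^2$ is given by
\begin{equation}\label{FC}
h_q\big(\Theta(\xi,\bar\xi)s,s\big)=-\big(G(\xi\otimes t),\,\xi\otimes t\big),
\qquad \xi\in\cH,\quad t=\widetilde A_qs,
\end{equation}
where $G$ is the Green operator on $(0,1)$-forms with values in
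$F_q\otimes P_\eta$.
\end{theorem}

In the setting of \cite[Theorem 1.1]{CCT}, formula \eqref{FC} becomes
$\Theta(\xi,\bar\xi)=-B^{-1}|\xi|^2\,\mathrm{Id}$; see Remark \ref{Rflat}.

The next result shows that these theorems apply to every polarized manifold,
and for how many levels. Let $H_-$ and $H_+$ be the minimum and the maximum of
the holomorphic sectional curvature $R(X,\bar X,X,\bar X)$ over all unit vectors
$X\in T$. Put $\sigma=H_+-H_-$.

\begin{thmy}\label{TB}
Let $L$ be a line bundle with $\ii\Theta^L=\omega$, and let $E=L^k$. For every
$\Lambda>0$ there are $C$ and $k_0$ such that the following holds for $k\ge k_0$
and $1\le q\le\Lambda\sqrt k$.

$i)$ If $d_{q-1}<j\le d_q$, then
$\frac12q^2H_--Cq\le\lambda_j-kq\le\frac12q^2H_++Cq$.

$ii)$ If $\frac12\sigma q^2+Cq<k$, then the level $q$ is separated, and
\eqref{FC} differs from $-k^{-1}\int_M|\xi|^2|t|^2$ by at most
$Cqk^{-2}\|\xi\|^2\|t\|^2$.

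$iii)$ The gap above the $q$-th level satisfies
\[
\Big|\,\lambda_{d_q+1}-\lambda_{d_q}-\max\big(k-\tfrac12\sigma q^2,\,0\big)\Big|
\le Cq^{3/2}.
\]
\end{thmy}

If $\sigma>0$, Theorem \ref{TA} $iii)$ and Theorem \ref{Tmain} thus apply for all
$q\le\sqrt{2k/\sigma}-C'$, with $C'$ independent of $k$. The threshold is sharp
in the following sense: for $\sqrt{2k/\sigma}\le q\le\Lambda\sqrt k$ the gap is
$O(k^{3/4})$ instead of order $k$. We do not claim that it is exactly zero.

Without any large parameter, Theorem \ref{TA} also gives a comparison theorem.
Write $BK\ge1$ if $R(X,\bar X,Y,\bar Y)\ge|X|^2|Y|^2+|\langle X,Y\rangle|^2$ for
all $X,Y\in T_x$ and all $x$, and $BK\le1$ for the reverse inequality. The
Fubini--Study metric gives equality. For $E=\mathcal O(B)$ on $\PP^n$, $B\ge0$,
the eigenvalues of the standard metrics are
\begin{equation}\label{FS}
\lambda_j^0=q(B+n+q)\quad\text{for }d_{q-1}<j\le d_q,\qquad
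d_q=\binom{n+q}{n}\binom{n+q+B}{n}.
\end{equation}

\begin{thmy}\label{TC}
Let $\omega$ be any K\"ahler metric on $\PP^n$, and let $E=\mathcal O(B)$,
$B\ge0$, carry any Hermitian metric.

$i)$ If $BK\ge1$ and $\ii\Theta^E\ge B\omega$, then $\lambda_j\ge\lambda_j^0$ for
all $j$.

$ii)$ If $BK\le1$ and $\ii\Theta^E\le B\omega$, then $\lambda_j\le\lambda_j^0$
for all $j$.

$iii)$ In either case, equality for a single $j>d_0$ implies that $\omega$ has
constant holomorphic sectional curvature $2$ and that $\ii\Theta^E=B\omega$.
\end{thmy}

By the theorem of Mori and Siu--Yau, a compact K\"ahler manifold with $BK\ge1$ is
biholomorphic to $\PP^n$. So the case $B=0$ bounds every Laplace--Beltrami
eigenvalue of every such manifold. The weaker assumption $\Ric\ge(n+1)\omega$
would not suffice: the product $\PP^1\times\PP^1$ with $\Ric=3\omega$ has
$\lambda_{10}=6$, while $\lambda^0_{10}=8$ on $\PP^2$.

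It remains to decide when the correction $s'$ can be dropped. The authors of
\cite{CCT} raise this problem for Hermitian symmetric spaces, for rational
homogeneous spaces and in negative curvature. Charles \cite[Section 1.2]{Ch1}
also expects an exact conversion in higher dimensions under suitable
assumptions. Let $\cM_q$ be the curvature endomorphism of $F_q$ defined in
\eqref{M}, and put $F_{q,\lambda}=\ker(\cM_q-\lambda)$.

\begin{thmy}\label{TD}
$i)$ Suppose that $R$ and $\Theta^E$ are parallel and that
{\rm(C$_1$), \dots, (C$_q$)} hold. Then $\cN_q\cap\cN_{q-1}^\perp$ is invariant
under $\Delta_0$, and $A_q$ maps its $\lambda$-eigenspace isomorphically onto
$H^0(M,F_{q,\lambda})$. The creation operator $A_q^*$ maps $H^0(M,F_{q,\lambda})$
injectively into $\ker(\Delta_0-\lambda)$. For $\lambda\le\alpha_q$,
\[
\ker(\Delta_0-\lambda)\cong\bigoplus_{j=0}^qH^0(M,F_{j,\lambda}).
\]

$ii)$ Conversely, suppose that for $q=1$ and $q=2$ the bundle $F_q$ is globally
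generated and $A_q$ maps some $\Delta_0$-invariant subspace of $\Gamma(E)$ onto
$H^0(M,F_q)$. Then $R$ and $\Theta^E$ are parallel.
\end{thmy}

Global generation holds for $L^k$ with $k$ large, and for every ample line bundle
on a rational homogeneous space. In these cases the exact conversion therefore
characterizes the locally symmetric metrics. On the Grassmannian $G(\mu,\nu)$ we
have $T=U^*\otimes Q$, where $U$ and $Q$ are the tautological bundles of ranks
$\mu$ and $\nu$. We normalize the symmetric metric by $\Ric=(\mu+\nu)\omega$ and
write $S_{\mathbf m}$ for the Schur functor of a partition $\mathbf m$.

\begin{cormy}\label{TE}
Let $E=\mathcal O(B)$, $B>0$, on $G(\mu,\nu)$, with the invariant metrics. The
eigenvalues of $\Delta_0$ are the numbers
\[
\lambda_{\mathbf m}=\sum_im_i(B+\mu+\nu+m_i+1-2i),
\]
where $\mathbf m$ runs over the partitions with at most $\min(\mu,\nu)$ parts.
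The operators $A_q$ identify $\ker(\Delta_0-\lambda)$ with the direct sum of the
spaces $H^0(S_{\mathbf m}U^*\otimes S_{\mathbf m}Q\otimes E)$ for which
$\lambda_{\mathbf m}=\lambda$.
\end{cormy}

This extends \cite[Theorem 7.8]{CCT} to all levels and answers the question in
\cite[Remark 7.10]{CCT}; see Remark \ref{Rthird}. The spectrum itself is
classical (see \cite{ByK} for a recent account), and nearly holomorphic sections
on compact Hermitian symmetric spaces were studied through representation theory
by Schwarz \cite{Sc}. We claim no novelty for the numbers $\lambda_{\mathbf m}$.

Let us compare the other results with earlier work. The conversion and the
spectral bundles for Riemann surfaces of constant curvature are due to Prieto
\cite{Pr1,Pr2}. For a general polarized manifold, the clustering of the spectrum
of $L^k$ was proved by Faure--Tsujii \cite{FT}, Kordyukov \cite{Ko} and Charles
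\cite{Ch2}. Charles \cite{Ch1} computed the dimension of the $q$-th cluster and
showed that $A_q$, followed by the Bergman projection, maps it isomorphically
onto $H^0(M,F_q)$. These works allow non-integrable complex structures, which we
do not. On the other hand, they fix $q$ and take $k$ sufficiently large. Theorem
\ref{TA} has explicit hypotheses which involve no derivative of the curvature,
and in Theorem \ref{TB} the level grows with $k$ until the bands meet. For $n=1$
and $B=0$, Theorem \ref{TC} is due to Lin--Wang--Xu \cite{LWX} (lower bound) and
Ding--Ge--Li \cite{DGL} (upper bound), in both cases with rigidity. They use a
ladder of inequalities on the line bundles $T^q$, and we follow that strategy.

In higher dimensions the ladder must be restricted to $\dbar$-closed symmetric
tensors, and the difficulty is that $D^*$ does not preserve closedness.
Proposition \ref{Pkey} shows that projecting back onto the closed tensors costs
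nothing in the Bochner--Kodaira estimate. The idea of such an inequality comes
from Balasubramanian and Kasiviswanathan \cite{BK}, who proved it for curl-free
symmetric tensors on $\mathbb R^n$ with a log-concave weight. The K\"ahler version
is proved here from scratch. Two further ingredients are known, and we include
their short proofs: the curvature formula for a direct image (cf.\
\cite{TW,Be}) and the Nakano positivity in Lemma \ref{Lpos} (cf.\ \cite{Be,LSY}).

Section \ref{S2} establishes the Bochner--Kodaira type inequalities. Theorem
\ref{TA} and Theorem \ref{Tmain} are deduced from them in Section \ref{S3}.
Sections \ref{S4} and \ref{S5} contain the proofs of Theorems \ref{TB} and
\ref{TC}, and Section \ref{S6} those of Theorem \ref{TD} and Corollary \ref{TE}.

\section{\textbf{Closed symmetric tensors and Bochner--Kodaira type
inequalities}}\label{S2}

\begin{notation}
We write $\omega=\ii\sum g_{i\bar j}dz^i\wedge d\bar z^j$, with
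$g_{i\bar j}=\langle\partial_i,\partial_j\rangle$. Pointwise products and norms
are $\langle\,,\rangle$ and $|\cdot|$, and their $L^2$ versions are $(\,,)$ and
$\|\cdot\|$. Indices refer to a unitary frame $e_1,\dots,e_n$ of $T$. For
$v=\sum e_i\otimes v_i$, the symbols $\nabla_iv_j$, $\nabla_{\bar i}v_j$ denote
components of the covariant derivative of $v$. The curvature conventions are
$\Theta^F_{i\bar j}=[\nabla_i,\nabla_{\bar j}]$,
$R_{i\bar jl\bar m}=\langle\Theta^T_{i\bar j}e_l,e_m\rangle$ and
$\Ric_{i\bar j}=\sum_lR_{i\bar jl\bar l}$. We view $F_q$ as a subbundle of
$T^{\otimes q}\otimes E$, and $\tau_{ab}$ exchanges the factors $a$ and $b$ of a
tensor power.
\end{notation}

For a Hermitian holomorphic bundle $F$ we have
$Ds=\sum e_i\otimes\nabla_{\bar i}s$ and $D^*v=-\sum\nabla_iv_i$. On every such
bundle we put $\Box=D^*D$, so that $\Box=\Delta_0$ on $\Gamma(E)$. Define a
self-adjoint endomorphism of $T\otimes F$ by
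\begin{equation}\label{K}
(\cK^Fv)_j=\sum_i\big(\Theta^F_{i\bar j}+\Ric_{i\bar j}\big)v_i .
\end{equation}
We write $\cK_q$ for $\cK^F$ with $F=T^{\otimes(q-1)}\otimes E$, and also for its
restriction to $T\otimes F_{q-1}$. Let
$\cR(e_i\otimes e_l)=\sum R_{i\bar jl\bar m}\,e_j\otimes e_m$. By the K\"ahler
symmetries, $\cR$ vanishes on $\Lambda^2T$ and takes values in $\odot^2T$. We have
\begin{equation}\label{Kq}
\cK_q=\cK_1^{(1)}+\sum_{b=2}^q\cR_{1b},
\end{equation}
where $\cK_1^{(a)}$ is $\cK_1$ acting on the $a$-th factor and on $E$, and
$\cR_{ab}$ is $\cR$ acting on the factors $a$ and $b$.

\begin{lemma}\label{LBK}
Let $\tau$ exchange the first two factors of $T\otimes T\otimes F$. For
$v\in\Gamma(T\otimes F)$,
\begin{equation}\label{BK}
\|D^*v\|^2=(\tau Dv,Dv)+(\cK^Fv,v).
\end{equation}
As an $F$-valued $(0,1)$-form, $v$ is $\dbar$-closed if and only if $\tau Dv=Dv$.
The Dolbeault Laplacian on these forms is $\Box+\cK^F$. In particular, on
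$\Gamma(F)$,
\begin{equation}\label{comm}
\tau D^2=D^2,\qquad D\,\Box=(\Box+\cK^F)D .
\end{equation}
\end{lemma}

\begin{proof}
The Ricci identity gives
$\sum_i(\nabla_i\nabla_{\bar j}-\nabla_{\bar j}\nabla_i)v_i=(\cK^Fv)_j$. Two
integrations by parts then yield
\[
\|D^*v\|^2=-\int_M\sum_{i,j}\langle\nabla_{\bar j}\nabla_iv_i,v_j\rangle
=\int_M\sum_{i,j}\langle\nabla_{\bar j}v_i,\nabla_{\bar i}v_j\rangle+(\cK^Fv,v),
\]
which is \eqref{BK}. The components of $\dbar v$ are
$\nabla_{\bar i}v_j-\nabla_{\bar j}v_i$, $i<j$. Hence
$\|\dbar v\|^2=\|Dv\|^2-(\tau Dv,Dv)$, and adding \eqref{BK} identifies the
Laplacian. Finally, \eqref{comm} says that $\dbar^2=0$ and that $\dbar$ commutes
with the Laplacian.
\end{proof}

The space of \emph{closed symmetric tensors} is
\[
Z_q=\{t\in\Gamma(F_q):Dt\in\Gamma(F_{q+1})\}.
\]
Thus $Z_0=\Gamma(E)$. For $q\ge1$, a section of $F_q$ lies in $Z_q$ exactly when
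it is $\dbar$-closed as a $(0,1)$-form with values in $F_{q-1}$. By \eqref{comm},
$D$ maps $Z_{q-1}$ into $Z_q$, and its kernel is $H^0(M,F_{q-1})$.

The term $(\tau Dv,Dv)$ in \eqref{BK} has no sign in general. The next lemma
gives it a sign in the case we need. For $q\ge2$ let
$W_q=\ker\cS\subset T\otimes F_{q-1}$. Number the tangent factors of
$T\otimes W_q$ by $0,1,\dots,q$, and let
\[
\Alt=1-\tau_{01}-\tau_{02}-\tau_{12}+\tau_{01}\tau_{12}+\tau_{12}\tau_{01}
\]
be the alternation over the first three.

\begin{lemma}\label{Lalg}
If $Y\in T\otimes W_q$ and $\Alt Y=0$, then
$\langle\tau_{01}Y,Y\rangle\ge\frac1{q+1}|Y|^2$.
\end{lemma}

\begin{proof}
On $T\otimes F_{q-1}$ we have $q\cS=1+\sum_{b=2}^q\tau_{1b}$, so
$\sum_{b=2}^q\tau_{1b}Y=-Y$. If $X$, like $Y$, is symmetric in the factors
$2,\dots,q$, then $\langle\tau_{1b}Y,X\rangle$ does not depend on $b$. Hence
$\langle\tau_{12}Y,X\rangle=-\frac1{q-1}\langle Y,X\rangle$. Using this with
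$X=Y$ and with $X=\tau_{01}Y$, we get
\[
0=\langle\Alt Y,Y\rangle
=\frac q{q-1}|Y|^2-\frac{q+1}{q-1}\langle\tau_{01}Y,Y\rangle
-\langle\tau_{02}Y,Y\rangle .
\]
The claim follows because $\langle\tau_{02}Y,Y\rangle\le|Y|^2$.
\end{proof}

\begin{lemma}\label{Lhodge}
Let $q\ge2$. Every $y\in\Gamma(F_{q-1})$ can be written as $y=z+D^*w$ with
$z\in Z_{q-1}$, $w\in\Gamma(W_q)$ and $\Alt Dw=0$. Moreover $D^*w\perp Z_{q-1}$.
\end{lemma}

\begin{proof}
Let $D_1=(1-\cS)D:\Gamma(F_{q-1})\to\Gamma(W_q)$, and let $D_2=\Alt\circ D$ on
$\Gamma(W_q)$. Then $\ker D_1=Z_{q-1}$, and $D_1^*$ is the restriction of $D^*$.
This gives the last assertion. Also $D_2D_1f=0$, because $D^2f$ is symmetric in
the factors $0,1$ and $D\cS Df$ is symmetric in the factors $1,2$.

We claim that $\mathcal Q=D_1D_1^*+D_2^*D_2$ is elliptic. A nonzero real covector
corresponds, through its $(0,1)$-part, to a nonzero $\zeta\in T$. Up to constants
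the symbols of $D_1^*$ and $D_2$ send $w$ to $\sum\bar\zeta_iw_i$ and to
$\Alt(\zeta\otimes w)$. If both vanish, Lemma \ref{Lalg} gives
\[
\tfrac1{q+1}|\zeta|^2|w|^2\le\langle\tau_{01}(\zeta\otimes w),\zeta\otimes w\rangle
=\Big|\sum\bar\zeta_iw_i\Big|^2=0 ,
\]
and the claim follows.

Since $D_1y\perp\ker\mathcal Q$, there is a smooth $w$ with $D_1y=\mathcal Qw$.
Then $D_1(y-D_1^*w)=D_2^*D_2w$. The two sides are orthogonal, so both vanish.
Thus $y-D^*w\in Z_{q-1}$ and $D_2w=0$.
\end{proof}

In particular, for every $j\ge0$ there is an orthogonal projection
$\Pi:\Gamma(F_j)\to Z_j$; for $j=0$ it is the identity. The adjoint of
$D:Z_{q-1}\to Z_q$ is
\[
\delta=\Pi D^*:Z_q\longrightarrow Z_{q-1}.
\]

\begin{proposition}\label{Pkey}
Let $q\ge1$ and assume {\rm(C$_q$)}.

$i)$ For $t\in Z_q$,
\[
\|Dt\|^2+a_q\|t\|^2\le\|\delta t\|^2\le\|D^*t\|^2\le\|Dt\|^2+b_q\|t\|^2 .
\]

$ii)$ $D:Z_{q-1}\to Z_q$ is surjective.

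$iii)$ Every $u\in Z_{q-1}$ orthogonal to $H^0(M,F_{q-1})$ equals $\delta t$ for
some $t\in Z_q$.
\end{proposition}

\begin{proof}
$i)$ Since $\tau Dt=Dt$, the last inequality follows from \eqref{BK}, and so does
the first when $q=1$. The middle one is clear. Let $q\ge2$. Lemma \ref{Lhodge},
applied to $y=D^*t$, gives $\delta t=D^*v$ with
\[
v=t-w,\qquad \cS w=0,\qquad\Alt Dw=0 .
\]
The tensor $Dt$ is totally symmetric, while $Dw$ is killed by the symmetrization
of its last $q$ factors. So $Dt$ is pointwise orthogonal to $Dw$ and to $\tau Dw$,
and \eqref{BK} reads
\[
\|\delta t\|^2=\|Dt\|^2+(\tau Dw,Dw)+(\cK_qv,v).
\]
The second term is nonnegative by Lemma \ref{Lalg}. The third is at least
$a_q\|\cS v\|^2=a_q\|t\|^2$.

For $ii)$ and $iii)$ we use the identity
\begin{equation}\label{proj}
\delta(\Pi\cS v)=\Pi D^*v,\qquad v\in\Gamma(T\otimes F_{q-1}).
\end{equation}
It holds because both sides lie in $Z_{q-1}$ and have the product $(v,Df)$ with
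each $f\in Z_{q-1}$.

$ii)$ Let $v$ be a harmonic $(0,1)$-form with values in $F_{q-1}$. By \eqref{proj}
and $i)$ we have $\Pi\cS v=0$, that is, $v\perp Z_q$. So each $t\in Z_q$ is closed
and orthogonal to the harmonic forms. Hence $t=Df$ with $f\in\Gamma(F_{q-1})$, and
$f\in Z_{q-1}$ by definition.

$iii)$ By Hodge theory $u=D^*v$ for a smooth $v$. Take $t=\Pi\cS v$ in
\eqref{proj}.
\end{proof}

\section{\textbf{Proofs of Theorem \protect\ref{TA} and Theorem
\protect\ref{Tmain}}}\label{S3}

\begin{proof}
(of \textbf{Theorem \ref{TA}} $i)$) By Proposition \ref{Pkey} $ii)$, $D^q$ maps
$\Gamma(E)$ onto $Z_q$, which contains $H^0(M,F_q)$. This gives the isomorphism,
and by induction $\dim\cN_j=d_j$ for $j\le q$.

For \eqref{lower}, let $V_j=\{f\in Z_j:D^{q-j}f=0\}$, $0\le j\le q$. Then
$V_0=\cN_{q-1}$ and $V_q=0$. For $j<q$ we have $H^0(M,F_j)\subset V_j$ and
$DV_j=V_{j+1}$, so all $V_j$ are finite dimensional. We show by downward induction
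on $j$ that
\begin{equation}\label{ind}
\|Df\|^2\ge(\alpha_q-\alpha_j)\dist(f,V_j)^2,\qquad f\in Z_j .
\end{equation}
This is trivial for $j=q$. Let $j<q$, and let $u$ be the component of $f$
orthogonal to $V_j$. By Proposition \ref{Pkey} $iii)$, $u=\delta t$ with
$t\in Z_{j+1}$. Then $t\perp DV_j=V_{j+1}$. Proposition \ref{Pkey} $i)$ and the
induction hypothesis give
\begin{equation}\label{step1}
\|u\|^2\ge\|Dt\|^2+a_{j+1}\|t\|^2\ge(\alpha_q-\alpha_j)\|t\|^2 .
\end{equation}
On the other hand,
\begin{equation}\label{step2}
\|u\|^2=(f,\delta t)=(Df,t)\le\|Df\|\,\|t\| .
\end{equation}
Together these prove \eqref{ind}. The case $j=0$ is \eqref{lower}.

For \eqref{upper}, let $0\ne s\in\cN_q$ and $s_j=D^js\in Z_j$. Let $p\le q$ be the
last index with $s_p\ne0$, and put $r_j=\|s_{j+1}\|^2/\|s_j\|^2$ for $j\le p$. For
$1\le j\le p$,
\begin{equation}\label{step3}
\|s_j\|^4=(s_{j-1},D^*s_j)^2\le\|s_{j-1}\|^2\,\|D^*s_j\|^2
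\le\|s_{j-1}\|^2\big(\|s_{j+1}\|^2+b_j\|s_j\|^2\big).
\end{equation}
Thus $r_{j-1}\le r_j+b_j$. Since $r_p=0$, we get $r_0\le\beta_p\le\beta_q$.
\end{proof}

\begin{remark}\label{Req}
$a)$ The proof of \eqref{upper} uses only the upper bounds $b_j>0$. The equality
$\dim\cN_q=d_q$ uses only Proposition \ref{Pkey} $ii)$, whose conclusion also
holds if $H^1(M,F_j)=0$ for $j<q$.

$b)$ Suppose that $0\ne s\perp\cN_{q-1}$ and $\|Ds\|^2=\alpha_q\|s\|^2$. Then
\eqref{step1} and \eqref{step2} are equalities for $j=0$, $u=f=s$. Hence
$Ds=\alpha_qt$ and $s=D^*t$, and $((\cK_1-a_1)t,t)=0$ by \eqref{BK}. Since
$\cK_1\ge a_1$, we conclude that
\[
\Delta_0s=\alpha_qs,\qquad \cK_1Ds=a_1Ds .
\]
Likewise, suppose that $0\ne s\in\cN_q$ and $\|Ds\|^2=\beta_q\|s\|^2$. Then
\eqref{step3} is an equality for $j=1$, so $\Delta_0s=\beta_qs$ and
$\cK_1Ds=b_1Ds$.
\end{remark}

\begin{proof}
(of \textbf{Theorem \ref{TA}} $ii)$ and $iii)$) Part $ii)$ follows from $i)$ by
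the min-max principle.

Let the level $q$ be separated. By $ii)$, applied to $q-1$, $q$ and $q+1$, there
is no eigenvalue in $(\beta_{q-1},\alpha_q)$ or in $(\beta_q,\alpha_{q+1})$, and
\[
\dim\cE_{\le q}=d_q,\qquad\dim\cE_q=d_q-d_{q-1}=h^0(M,F_q).
\]
(For $q=1$ we use that $\lambda_j=0$ for $j\le d_0$.) The Rayleigh quotient is at
most $\beta_q$ on $\cN_q$ and at least $\alpha_{q+1}$ on $\cE_{\le q}^\perp$. So
the orthogonal projection
\begin{equation}\label{pr}
\cN_q\longrightarrow\cE_{\le q}
\end{equation}
is injective, hence bijective. This is the existence and uniqueness of $s'$.

If $\widetilde A_qs=0$, then $s+s'\in\cN_{q-1}$. Unless $s+s'=0$, its Rayleigh
quotient is then both at most $\beta_{q-1}$ and at least $\alpha_q$, which is
impossible. So $\widetilde A_q$ is injective, hence bijective. The bound on $s'$
follows from
\[
\alpha_q\|s\|^2+\alpha_{q+1}\|s'\|^2\le\|\dbar(s+s')\|^2
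\le\beta_q\big(\|s\|^2+\|s'\|^2\big).\qedhere
\]
\end{proof}

\begin{proof}
(of \textbf{Theorem \ref{Tmain}}) We work on the universal cover $\cH$ of $\hat M$.
The pull-back of $P$ to $M\times\cH$ is the trivial Hermitian line bundle with the
Chern connection $d+\theta-\bar\theta$ at the point $(x,\theta)$. Its holomorphic
sections are the functions that are holomorphic in $\theta$ and are killed by
$\dbar+\theta$ along $M$. All our operators thus become smooth families on the
fixed spaces $\Gamma(F_j)$, with fixed $L^2$-products. The constructions below are
invariant under unitary gauge transformations, so they descend to $\hat M$.

The intervals $(\beta_{q-1},\alpha_q)$ and $(\beta_q,\alpha_{q+1})$ contain no
eigenvalue for any $\theta$. Hence $\cE_q$ and $\cE_{\le q}$ form smooth vector
bundles. In particular their ranks $h^0(M,F_q\otimes P_\eta)$ and $d_q$ are
constant. By Grauert's theorem the direct image is a holomorphic vector bundle with
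fibres $H^0(M,F_q\otimes P_\eta)$. The spaces $\cN_q$ are the kernels of the
elliptic operators $A_{q+1}^*A_{q+1}$ and have constant dimension, so they also
form a smooth bundle. Now $\widetilde A_q$ is the inverse of \eqref{pr} followed by
$A_q$. It is therefore smooth, and it is a fibrewise isomorphism by Theorem
\ref{TA} $iii)$.

Extend $t$ to a local holomorphic section $t(\theta)$ of the direct image. Its
Chern derivative $\nabla_\xi t$ is the orthogonal projection of $\partial_\xi t$
onto $\ker(\dbar+\theta)$. Put $u=\partial_\xi t-\nabla_\xi t$. Computing
$\partial_\xi\partial_{\bar\xi}\|t\|^2$ in two ways gives
\[
\|\partial_\xi t\|^2=\|\nabla_\xi t\|^2-(\Theta(\xi,\bar\xi)t,t),
\]
so $(\Theta(\xi,\bar\xi)t,t)=-\|u\|^2$. Differentiating $(\dbar+\theta)t=0$ shows
that $(\dbar+\theta)u=-\xi\otimes t$. As $u$ is orthogonal to the kernel,
$\|u\|^2=(G(\xi\otimes t),\xi\otimes t)$. This is \eqref{FC}.
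\end{proof}

\begin{remark}\label{Rflat}
Let $M$ be a flat Abelian variety and $E$ a line bundle with
$\ii\Theta^E=B\omega$. Then $\xi$ is parallel and $\cK_{q+1}=B$, so
$G(\xi\otimes t)=B^{-1}\xi\otimes t$ by Lemma \ref{LBK}. Thus
$\Theta(\xi,\bar\xi)=-B^{-1}|\xi|^2\,\mathrm{Id}$ for every $q$. This is the
constant curvature which \cite[Theorem 1.1]{CCT} expresses in coordinates.
\end{remark}

\section{\textbf{Proof of Theorem \protect\ref{TB}}}\label{S4}

In this section $E=L^k$ and $1\le q\le\Lambda\sqrt k$, with $k$ large. Constants
depend only on $(M,\omega,L)$ and $\Lambda$.

Let $d\gamma=\pi^{-n}e^{-|z|^2}dV$ be the Gaussian measure on $\mathbb C^n$.
Sending $e_l$ to $z_l$ identifies $\odot^pT_x$ with the homogeneous polynomials of
degree $p$. Up to a factor depending on $p$, the inner product becomes that of
$L^2(\gamma)$, in which $\partial_l=\partial/\partial z_l$ is adjoint to
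multiplication by $z_l$.

\begin{lemma}\label{Lab}
Condition {\rm(C$_q$)} holds with $a_q=k+qH_--C$ and $b_q=k+qH_++C$.
\end{lemma}

\begin{proof}
On polynomials of degree $q$, the operator $\sum_{a\ne b}\cR_{ab}$ is
$\sum R_{i\bar jl\bar m}z_jz_m\partial_i\partial_l$. It differs from
$\sum R_{i\bar jl\bar m}\partial_i\partial_lz_jz_m$ by an operator of norm $O(q)$,
because each $z_m\partial_l$ has norm at most $q$. The quadratic form of the latter
operator is
\[
\int\sum R_{i\bar jl\bar m}\,\bar z_iz_j\bar z_lz_m\,|t|^2\,d\gamma .
\]
It lies between $H_-$ and $H_+$ times
$\int|z|^4|t|^2d\gamma=(q+n)(q+n+1)\int|t|^2d\gamma$. For symmetric $t$, the number
$\langle\cR_{ab}t,t\rangle$ does not depend on $a\ne b$. Dividing by $q$ and using
\eqref{Kq}, we get
\[
(k+qH_--C)|t|^2\le\langle\cK_qt,t\rangle\le(k+qH_++C)|t|^2,\qquad t\in F_q .
\]
Now let $v=t+w$ with $t=\cS v$. By \eqref{Kq}, $\cK_q-k$ has norm at most
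$Cq\le k/2$. Hence
\[
\langle\cK_qv,v\rangle\ge\langle\cK_qt,t\rangle-2Cq|t||w|+\tfrac k2|w|^2
\ge\langle\cK_qt,t\rangle-\frac{2C^2q^2}{k}|t|^2 ,
\]
and $q^2/k\le\Lambda^2$.
\end{proof}

Put $I_q=[kq+\frac12q^2H_-,\;kq+\frac12q^2H_+]$. The next lemma shows that the
spectrum fills this interval.

\begin{lemma}\label{Lquasi}
Every point of $I_q$ lies within $Cq^{3/2}$ of an eigenvalue of $\Delta_0$.
\end{lemma}

\begin{proof}
Let $\lambda=kq+\frac12hq^2$ with $h\in[H_-,H_+]$. The unit sphere bundle is
connected, so $h$ is the holomorphic sectional curvature of a unit vector $X$ at
some point $x$. Choose normal holomorphic coordinates $z=(z_1,z')$ at $x$ with
$X=\partial_1$, and a holomorphic frame $e$ of $L$, such that $|e|^2=e^{-\phi}$ and
\[
\phi=|z|^2-\tfrac14\sum R_{i\bar jl\bar m}z_i\bar z_jz_l\bar z_m+O(|z|^5).
\]
By compactness, the size of the chart and the bounds on the derivatives of $\phi$
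can be taken uniform in $X$. We have $g_{i\bar j}=\phi_{i\bar j}$ and
\[
\Delta_0(fe^k)=-\sum g^{\bar ji}(\partial_i-k\phi_i)\partial_{\bar j}f\cdot e^k .
\]
Taylor expansion gives
\begin{equation}\label{taylor}
\begin{split}
\sum_ig^{\bar1i}\phi_i
&=\bar z_1+\tfrac12\sum R_{1\bar jl\bar m}\bar z_jz_l\bar z_m+O(|z|^4)\\
&=\bar z_1\big(1+\tfrac h2|z_1|^2\big)+O\big(|z'||z|^2+|z|^4\big).
\end{split}
\end{equation}

Put $w=\sqrt k\,z$ and $\rho=2\Lambda+2$. Let $\chi=\chi_0(|w|^2/(\rho\sqrt k))$,
where $\chi_0:[0,\infty)\to[0,1]$ is a fixed smooth function equal to $1$ on $[0,1]$
and to $0$ on $[2,\infty)$. Our test section is $s=\chi\,\bar w_1^{\,q}e^k$. On the
support of $\chi$ we have $k|z|^4\le4\rho^2$, so $k\phi-|w|^2$ is bounded. For $f$
supported there, $k^n\|fe^k\|^2$ is therefore uniformly comparable with
$\int|f|^2d\gamma(w)$. For $0\le m\le q$ we also have
\begin{equation}\label{tail}
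\int_{|w|^2\ge\rho\sqrt k}|w_1|^{2m}d\gamma\le e^{-\rho\sqrt k/2}\,2^{m+n}m!
\le2^ne^{-\sqrt k}q!\,.
\end{equation}
In particular $k^n\|s\|^2\ge q!/C$.

By \eqref{taylor}, $(\Delta_0-\lambda)s=(q\chi f_1+f_2)e^k$, where
\[
f_1=\tfrac h2\,\bar w_1^{\,q}\big(|w_1|^2-q\big)
+\bar w_1^{\,q-1}\,O\big(|w'||w|^2+k^{-1/2}|w|^4\big)
\]
and $f_2$ collects the terms in which $\chi$ is differentiated. The function $f_2$
vanishes for $|w|^2<\rho\sqrt k$ and is bounded by $k^C(|w_1|^q+|w_1|^{q-1})$. So
$\int|f_2|^2d\gamma\le q!$ by \eqref{tail}. For $f_1$ we use the moments
\begin{gather*}
\int|w_1|^{2q}\big(|w_1|^2-q\big)^2d\gamma=(q+2)\,q!,\\
\int|w_1|^{2q-2}|w'|^2|w|^4d\gamma\le C(q+1)!,\qquad
\int|w_1|^{2q-2}|w|^8d\gamma\le C(q+3)!\,.
\end{gather*}
Since $q^2\le\Lambda^2k$, they give $\int|\chi f_1|^2d\gamma\le Cq\cdot q!$.
Altogether $\|(\Delta_0-\lambda)s\|\le Cq^{3/2}\|s\|$, and the spectral theorem
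finishes the proof.
\end{proof}

\begin{proof}
(of \textbf{Theorem \ref{TB}}) We apply the two lemmas with $\Lambda+1$ in place of
$\Lambda$, so that they cover the level $q+1$. By Lemma \ref{Lab},
\[
\alpha_q=\min I_q+O(q),\qquad\beta_q=\max I_q+O(q).
\]
Part $i)$ now follows from Theorem \ref{TA} $ii)$.

Both $\alpha_q-\beta_{q-1}$ and $\alpha_{q+1}-\beta_q$ equal
$k-\frac12\sigma q^2+O(q)$, which gives the first assertion of $ii)$. For the second,
let $v=\xi\otimes t$. Since $t$ is holomorphic and $\cH$ is finite dimensional,
$\|v\|+\|Dv\|\le C\|\xi\|\|t\|$. By Lemma \ref{LBK} we have
$G=(\Box+\cK_{q+1})^{-1}$, and $\cK_{q+1}-k$ has norm at most $Cq$. Using
$x^{-1}\ge2k^{-1}-k^{-2}x$ for $x>0$, we obtain
\[
\frac{\|v\|^2}{k}-\frac{\|Dv\|^2+Cq\|v\|^2}{k^2}\le(Gv,v)\le\frac{\|v\|^2}{k-Cq}.
\]
This proves $ii)$.

For $iii)$, fix $m$ such that $T\otimes L^m$ has a nonzero holomorphic section. Its
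$q$-th power, multiplied by a nonzero holomorphic section of $L^{k-qm}$, shows that
$h^0(M,F_q)>0$ for large $k$. The same holds for $q+1$. By $i)$, then,
$\lambda_{d_q}$ is within $Cq$ of $I_q$ and $\lambda_{d_q+1}$ is within $Cq$ of
$I_{q+1}$. The lower bound on the gap follows, because
\begin{equation}\label{gap}
\min I_{q+1}-\max I_q=k-\tfrac12\sigma q^2+O(q).
\end{equation}
For the upper bound, consider the possibly empty interval
\[
J=\big(\lambda_{d_q}+C'q^{3/2},\ \lambda_{d_q+1}-C'q^{3/2}\big).
\]
If $C'$ is large, then $J\subset[\min I_q,\max I_{q+1}]$, and $J$ misses
$I_q\cup I_{q+1}$ by Lemma \ref{Lquasi}. So every point of $J$ lies above $\max I_q$
and below $\min I_{q+1}$. Together with \eqref{gap}, this gives the upper bound.
\end{proof}

\section{\textbf{Bisectional curvature and proof of Theorem
\protect\ref{TC}}}\label{S5}

By \eqref{Kq}, the operator $\cK_q$ at a point depends linearly on the pair
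$(R,\Theta^E)$. Consider the model pair
$R_{i\bar jl\bar m}=\kappa(\delta_{ij}\delta_{lm}+\delta_{im}\delta_{lj})$,
$\Theta^E_{i\bar j}=B\delta_{ij}$. It has $\cR=\kappa(1+\tau)$ and
$\cK_1=B+\kappa(n+1)$. On $T\otimes F_{q-1}$ its operator is therefore
\begin{equation}\label{model}
\cK_q^0=B+\kappa(n+q-1)+\kappa q\,\cS .
\end{equation}

\begin{lemma}\label{Lpos}
Let $R'$ be a tensor with the K\"ahler symmetries such that
$R'(X,\bar X,Y,\bar Y)\ge0$ for all $X,Y$. Then the operator $\cK_q'$ of the pair
$(R',0)$ is nonnegative on $T\otimes\odot^{q-1}T$.
\end{lemma}

\begin{proof}
Use the polynomial model of Section \ref{S4}. The curvature of $\odot^{q-1}T$ acts
as $\sum_{l,m}R'_{i\bar jl\bar m}z_m\partial_l$. Adding the Ricci tensor turns this
into $\sum_{l,m}R'_{i\bar jl\bar m}\partial_lz_m$. Up to a positive factor,
\[
\langle\cK_q'v,v\rangle
=\int\sum R'_{i\bar jl\bar m}\,v_i\bar v_j\,\bar z_lz_m\,d\gamma ,
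\]
and the integrand is nonnegative.
\end{proof}

\begin{proof}
(of \textbf{Theorem \ref{TC}}) Take $\kappa=1$ in \eqref{model}. For the standard
metrics $\cK_q=\cK^0_q>0$, so $H^1(\PP^n,F_{q-1})=0$ for all $q\ge1$ by Lemma
\ref{LBK}. The Euler sequence gives the exact sequence
\[
0\to\odot^{q-1}\mathbb C^{n+1}\otimes\mathcal O(B+q-1)
\to\odot^q\mathbb C^{n+1}\otimes\mathcal O(B+q)\to F_q\to0 .
\]
It remains exact on global sections, and summing the dimensions gives the value of
$d_q$ in \eqref{FS}. Theorem \ref{TA} $ii)$ with $a_q=b_q=B+n+2q-1$ then gives the
eigenvalues $\lambda_j^0$.

In case $i)$, Lemma \ref{Lpos} gives $\cK_q\ge\cK_q^0$. So (C$_q$) holds for all $q$
with $a_q=B+n+2q-1$ and some $b_q$, and Theorem \ref{TA} $ii)$ applies.

In case $ii)$ we have $\cK_q\le\cK_q^0$, so we may take $b_q=B+n+2q-1$. The
vanishing of $H^1$ does not depend on the metrics. By Remark \ref{Req} $a)$,
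\eqref{upper} holds on the $d_q$-dimensional space $\cN_q$. The min-max principle
gives $\lambda_{d_q}\le q(B+n+q)$.

For $iii)$, let $\lambda_j=\lambda_j^0$ with $d_{q-1}<j\le d_q$ and $q\ge1$. In case
$i)$, choose $s\ne0$ in the span of the first $j$ eigensections with
$s\perp\cN_{q-1}$. In case $ii)$, choose $s\ne0$ in $\cN_q$ orthogonal to the first
$j-1$ eigensections. In both cases $\|Ds\|^2=\lambda_j^0\|s\|^2$. By Remark
\ref{Req} $b)$,
\[
\Delta_0s=\lambda^0_js,\qquad\cK_1Ds=(B+n+1)Ds .
\]
If $Ds$ vanished on an open set, so would $s=(\lambda_j^0)^{-1}D^*Ds$. This is
excluded by unique continuation \cite{Ar}. Hence the closed semidefinite $(1,1)$-form
\[
\psi=\big(\ii\Theta^E-B\omega\big)+\big(\Ric-(n+1)\omega\big)
\]
is degenerate on a dense set, and $\psi^n=0$. Since
$H^2(\PP^n,\mathbb R)=\mathbb R[\omega]$, it follows that $[\psi]=0$. Then
$\int\psi\wedge\omega^{n-1}=0$, and so $\psi=0$.

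The two summands of $\psi$ are semidefinite of the same sign, so both vanish. Thus
the difference between $R$ and the model tensor has bisectional curvature of one sign
and zero Ricci tensor. Its bisectional curvature therefore vanishes, and so does the
tensor itself.
\end{proof}

\section{\textbf{The locally symmetric case and Grassmannians}}\label{S6}

Iterating \eqref{comm}, we obtain on every K\"ahler manifold
\begin{equation}\label{iter}
D^q\Delta_0=\Box D^q+\sum_{j=1}^qD^{q-j}\cK_jD^j .
\end{equation}
On $T^{\otimes q}\otimes E$ we define, using \eqref{Kq},
\begin{equation}\label{M}
\cM_q=\sum_{j=1}^q1^{\otimes(q-j)}\otimes\cK_j
=\sum_{a=1}^q\cK_1^{(a)}+\sum_{a<b}\cR_{ab},\qquad\cM_0=0 .
\end{equation}
The second expression commutes with the permutations of the factors, so $\cM_q$
preserves $F_q$. The first shows that $\cM_q\ge\alpha_q$ on $F_q$ when (C$_1$),
\dots, (C$_q$) hold.

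\begin{proof}
(of \textbf{Theorem \ref{TD}}) $i)$ All the $\cK_j$ are parallel. So $F_q$ is the
direct sum of the parallel, hence holomorphic, subbundles $F_{q,\lambda}$, and
\eqref{iter} becomes
\begin{equation}\label{exact}
A_j\Delta_0=(\Box+\cM_j)A_j\qquad\text{for all }j .
\end{equation}
Thus $\Delta_0$ preserves every $\cN_j$. Being self-adjoint, it also preserves
$\cN_q\cap\cN_{q-1}^\perp$. By Theorem \ref{TA} $i)$, $A_q$ maps this space
isomorphically onto $H^0(M,F_q)$, and by \eqref{exact} it carries $\Delta_0$ to
$\cM_q$. This is the first assertion.

The adjoint of \eqref{exact} shows that $\Delta_0A_q^*t=\lambda A_q^*t$ for
$t\in H^0(M,F_{q,\lambda})$. Writing $t=A_qs$, we get $(A_q^*t,s)=\|t\|^2$, so
$A_q^*$ is injective on this space.

Finally, let $\Delta_0s=\lambda s$ with $\lambda\le\alpha_q$. By \eqref{exact},
\[
\|DA_qs\|^2=\big((\lambda-\cM_q)A_qs,A_qs\big)\le0 .
\]
So $s\in\cN_q$, and $\cN_q$ is the orthogonal sum of $\cN_0$ and the invariant spaces
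$\cN_j\cap\cN_{j-1}^\perp$, $1\le j\le q$. This gives the last assertion.

$ii)$ Let $\mathcal V_q$ be the given invariant subspace. Then
$\cN_q=\cN_{q-1}+\mathcal V_q$ for $q=1,2$, so $\cN_1$ and $\cN_2$ are invariant. For
$s\in\cN_1$, \eqref{iter} gives
\[
0=D^2\Delta_0s=D(\cK_1Ds)=\sum_ie_i\otimes(\nabla_{\bar i}\cK_1)Ds .
\]
The sections $Ds$ generate $F_1$, so $\nabla_{\bar i}\cK_1=0$. Since $\cK_1$ is
self-adjoint, it is parallel. For $s\in\cN_2$, \eqref{iter} and \eqref{Kq} now give
\[
0=D^3\Delta_0s=D(\cK_2D^2s)=\sum_ie_i\otimes(\nabla_{\bar i}\cR)D^2s .
\]
The sections $D^2s$ generate $F_2$, so $\nabla_{\bar i}\cR$ vanishes on $\odot^2T$.
It also vanishes on $\Lambda^2T$, and $\cR$ is self-adjoint. Hence $R$ is parallel,
and then so is $\Theta^E$ by \eqref{K}.
\end{proof}

\begin{proof}
(of \textbf{Corollary \ref{TE}}) The Grassmannian has nonnegative bisectional
curvature. By Lemma \ref{Lpos}, (C$_q$) holds for all $q$ with $a_q=B$. So
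$\alpha_q\to\infty$, and Theorem \ref{TD} $i)$ describes every eigenspace. It remains
to diagonalize $\cM_q$.

In the double indices of $T=U^*\otimes Q$, the curvature is (see
\cite[Section 7]{CCT})
\[
R_{ii',\overline{jj'},ll',\overline{mm'}}
=\delta_{ij}\delta_{lm}\delta_{i'm'}\delta_{j'l'}
+\delta_{im}\delta_{lj}\delta_{i'j'}\delta_{l'm'} .
\]
In other words $\cR=\tau^U+\tau^Q$, where $\tau^U$ exchanges the two factors $U^*$ of
$T\otimes T$ and $\tau^Q$ exchanges the two factors $Q$. Hence
\[
\cM_q=q(B+\mu+\nu)+\sum_{a<b}\tau^U_{ab}+\sum_{a<b}\tau^Q_{ab}.
\]
We use two classical facts \cite[Lectures 4 and 6]{FH}. First,
$\odot^qT=\bigoplus_{|\mathbf m|=q}S_{\mathbf m}U^*\otimes S_{\mathbf m}Q$. Second,
the sum of all transpositions acts on the $\mathbf m$-isotypic part of a tensor power
by the scalar $\frac12\sum_im_i(m_i+1-2i)$. So $\cM_q=\lambda_{\mathbf m}$ on
$S_{\mathbf m}U^*\otimes S_{\mathbf m}Q\otimes E$. This bundle is globally generated,
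and it is nonzero exactly when $\mathbf m$ has at most $\min(\mu,\nu)$ parts. Hence
each of these $\lambda_{\mathbf m}$ occurs.
\end{proof}

\begin{remark}\label{Rthird}
After passing to the dual bundle, \cite[Remark 7.10]{CCT} asks whether $A_2^*t$ is an
eigensection for every nonzero $t\in H^0(G(\mu,\nu),F_2)$. For $\mu,\nu\ge2$ the
answer is no. Write $t=t_++t_-$ according to the partitions $(2)$ and $(1,1)$. By
Theorem \ref{TD} $i)$, $A_2^*t_\pm$ has the eigenvalue $2(B+\mu+\nu)\pm2$, and it is
nonzero if $t_\pm\ne0$. So $A_2^*t$ is an eigensection exactly when one of $t_\pm$
vanishes. Since $\lambda_{\mathbf m}$ increases whenever a box is added to
$\mathbf m$, the third lowest eigenvalue is $2(B+\mu+\nu)-2$.
\end{remark}

\end{document}
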